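# The full Fourier expansion and the functional equation of metaplectic geometric Eisenstein series for SL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko computed the Fourier coefficients with square-free index of geometric Eisenstein series on the double cover of $SL_2$. We treat all Fourier coefficients of regular Eisenstein series on the $n$-fold cover, for every $n\ge2$. The coefficients with nonzero index form a sheaf in a single cohomological degree. It is the intermediate extension of a local system on the square-free locus, and we compute the dimension of every stalk. We also prove the functional equation for every $n$, and Lysenko's irreducibility conjecture for the double cover.

## 1. Introduction

### 1.1. Setting

We work over an algebraically closed field of odd characteristic in which $n\ge 2$ is invertible. Let $X$ be a smooth projective connected curve of genus $g\ge1$, with canonical bundle $\Omega$. Sheaves are $\overline{\mathbb Q}_\ell$-sheaves, $\mathbf 1$ is the constant sheaf, and Tate twists are ignored. Fix a faithful character $\zeta$ of $\mu_n$ and a nontrivial Artin–Schreier sheaf $\mathcal L_\psi$.

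For a line bundle $A$ on a stack $Y$, let $D_A(Y)$ be the category of *$A$-twisted* complexes. These are the complexes on the gerbe of $n$-th roots of $A$ on which $\mu_n$ acts by $\zeta$. An isomorphism $A\cong A'\otimes R^n$ identifies $D_A$ with $D_{A'}$. Changing it by a unit tensors this identification with the Kummer sheaf of the unit. Verdier duality $\mathbb D$ replaces $\zeta$ by $\zeta^{-1}$. All our statements hold for every $\zeta$ and $\psi$.

We use the following stacks.

- $\mathcal M$ classifies rank two bundles $M$ with $\det M\cong\Omega$. Put $\mathcal A_M=\det R\Gamma(X,M)$.
- $\mathrm{Pic}^a$ classifies line bundles $L$ of **Euler characteristic** $a$. Put $\lambda_L=\det R\Gamma(X,L)^{2}$.
- $\overline B^a$ classifies injections $L\hookrightarrow M$ with $L\in\mathrm{Pic}^a$. It has projections $\mathsf p$ to $\mathcal M$ and $\mathsf q$ to $\mathrm{Pic}^a$. The open substack where $L$ is a subbundle is $B^a$.

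Serre duality gives $\mathcal A\cong\lambda$ on $B^a$. Let $IC^a\in D_{\mathcal A\lambda^{-1}}(\overline B^a)$ be the intermediate extension of $\mathbf 1[\dim B^a]$. Following [Ly1, Ly2], define
$$\mathrm{Eis}:D_\lambda(\mathrm{Pic}^a)\to D_{\mathcal A}(\mathcal M),\qquad \mathrm{Eis}(C)=\mathsf p_*(IC^a\otimes \mathsf q^*C)[1-g].$$
For a twisted local system $K$, put $\mathrm{Eis}_K=\mathrm{Eis}(K[g-1])$.

Scalars act on $\lambda$ with weight $2a$, so $D_\lambda(\mathrm{Pic}^a)=0$ unless $n\mid 2a$. If $n\mid 2a$ and $y\in X$, then $\lambda_L\otimes L_y^{-2a}$ defines the same twisting and descends along the map $\rho:\mathrm{Pic}^a\to J^a$ to the Picard variety. Twisted perverse sheaves descend too, since $\rho$ is a $\mathbb G_m$-gerbe.

In terms of the Deligne pairing, $\lambda_L\cong\langle L,L\Omega^{-1}\rangle$. Therefore
$$\lambda_L\lambda_{LN^{-1}}^{-1}\cong\langle N,L^2\Omega^{-1}N^{-1}\rangle,\qquad 
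\lambda_L\lambda_{LN^{-n}}^{-1}\cong\langle N,L^2\Omega^{-1}N^{-n}\rangle^{n}. \tag{1}$$
Thus translation by $N^{-n}$ acts on twisted sheaves, in families over $N$. So do the maps
$$\iota(L)=L^{-1}\Omega,\qquad w(L)=\iota(L)\Omega^{-n}=L^{-1}\Omega^{1-n}.$$
Units on products of Picard stacks and symmetric powers of $X$ are locally constant. Bilinearity of the pairing therefore shows that these actions respect composition of translations, and that $\iota$ inverts translations. In particular $w^*w^*\cong\mathrm{id}$. The involution $w$ exchanges $\mathrm{Pic}^a$ and $\mathrm{Pic}^{a^*}$, where $a^*=-a-n(2g-2)$.

Let $K$ be an irreducible twisted local system on $\mathrm{Pic}^a$. The Künneth formula for $\pi_1$ and Schur's lemma give, for each degree of $N$, an isomorphism in families
$$K_{LN^{-n}}\cong (AF)_N\otimes K^+_L. \tag{2}$$
Here $K^+$ is a translate of $K$, $F$ is a rank one local system on $X$, and $AF$ is the associated character sheaf on $\mathrm{Pic}$. We call $F$ the *eigenvalue* of $K$. All translates of $K$ have the same eigenvalue. We call $K$ **regular** if $F$ is nontrivial.

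For $n=2$, the line $\det R\Gamma(X,L)$ trivializes the twisting. Then $K=AE$ for a rank one local system $E$ on $X$, and $F=E^{-2}$.

Finally, let $d\ge0$ be even and put $b=g-1-d/2$. Write points of $B^b$ as extensions
$$0\to\mathcal E\Omega\to M\to\mathcal E^{-1}\to0. \tag{3}$$
Over the stack of $\mathcal E$, the dual of $B^b$ is the stack $\mathcal S_d$ of pairs $(\mathcal E,\ s\in H^0(\mathcal E^{-2}))$. Let $\mathrm{RCov}^d\subset\mathcal S_d^\circ\subset \mathcal S_d$ be the open loci where $s$ has reduced divisor and where $s\ne0$, respectively. The map $\operatorname{div}:\mathcal S_d^\circ\to X^{(d)}$ is étale. The Fourier expansion of $\mathrm{Eis}_K$ is
$$W_K=\mathrm{Four}_\psi(\mathsf p^*\mathrm{Eis}_K)[\dim B^b-\dim\mathcal M]\in D_{\lambda_{\mathcal E\Omega}}(\mathcal S_d).$$

### 1.2. Previous results

The main theorem of [Ly1], Theorem 4 in §4.3.2, treats $n=2$ over $\mathrm{RCov}^d$. For regular $K=AE$ it identifies $W_K[-d]$, up to a rank one factor, with an exterior power of the local system $\mathcal H$ with fibres $H^1(X,E^*\otimes\mathcal E_0)$. Here $\mathcal E_0$ is the quadratic character of the double cover defined by $s$.

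That paper conjectures the functional equation (§4.3.2) and the irreducibility of $\mathrm{Eis}_K$ for regular $K$ (§0.3.5). Its Appendix A proves irreducibility for $a>0$.

The best later results I know are in [Ly2]. For all $n$, Lysenko computes the stalks of $IC^a$ and the constant terms. He expresses the nonzero Fourier coefficients as direct images of the Fourier transform of a sheaf on Zastava space. For $n\ge3$ he describes this transform on an open subset, in terms of the sheaves of [BFS]. He conjectures the functional equation for general groups, reduces it to rank one, and leaves rank one open.

There are related results in other settings. Without twisting, the functional equation is due to Laumon [La] and Braverman–Gaitsgory [BG1], and perversity and irreducibility are studied in [BG2]. Over $\mathbb F_q(t)$, Sawin [S] and Sawin–Whitehead [SW] study Dirichlet series of Gauss sums through perverse sheaves, and the latter paper proves functional equations for these series. In characteristic zero, Bogdanova [Bo] proves nonvanishing of twisted Whittaker coefficients, and their exactness under singular support hypotheses.

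### 1.3. New results

**Theorem A (all Fourier coefficients).** Let $n\ge2$, and let $K$ be a regular irreducible twisted local system on $\mathrm{Pic}^a$. Let $d\geq0$ be even, and put $\theta=d/2+1-g-a$.

1. On $\mathcal S_d^\circ$ we have $W_K=\mathcal W[d]$ for a constructible *sheaf* $\mathcal W$, which is lisse on $\mathrm{RCov}^d$. If $j:\mathrm{RCov}^d\to\mathcal S_d^\circ$ is the inclusion, then
$$\mathcal W[d]=j_{!*}(j^*\mathcal W[d]),\qquad \mathcal W=R^0j_*j^*\mathcal W.$$
2. If $\operatorname{div}s=\sum m_xx$, then $\dim\mathcal W_s$ is the coefficient of $t^\theta$ in
$$\operatorname{rk}K\cdot(1+t+\dots+t^{n-1})^{2g-2}\prod_x(1+t+\dots+t^{m_x}).$$
3. If $d>4g-4$, then on all of $\mathcal S_d$ the complex $W_K$ is the intermediate extension from $\mathrm{RCov}^d$. For $d\gg0$ it vanishes on the locus $s=0$.

For $n=2$ and $d>4g-4$, the entire Fourier expansion is thus the intermediate extension of Lysenko's local system $\Lambda^\theta\mathcal H$, with its rank one factor. For every $d$, the stalk at any $s\neq0$ is the space of local monodromy invariants.

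Call a bounded twisted complex $C$ on $J^a$ *regular* if $R\Gamma(J^a,C\otimes V^\vee)=0$ for every irreducible twisted local system $V$ with trivial eigenvalue. For $n=2$ this is the condition of [Ly1]. Regular irreducible local systems $K$ satisfy it, because by (2) the sheaf $K\otimes V^\vee$ pulls back under an isogeny to a sum of copies of $AF$.

**Theorem B (functional equation).** For every $n\ge2$ there is an isomorphism
$$\mathrm{Eis}(\rho^*C)\cong\mathrm{Eis}(w^*\rho^*C),$$
functorial in the regular complex $C$ on $J^a$. In particular, $\mathrm{Eis}_K\cong\mathrm{Eis}_{w^*K}$ for every regular $K$.

**Theorem C (irreducibility).** For regular irreducible $K$, the complex $\mathrm{Eis}_K$ is a nonzero perverse sheaf. Suppose also that $K\not\cong w^*K$, which is automatic if $n=2$ or $a\ne n(1-g)$. Then its endomorphisms are scalars. If moreover $n=2$ or $F$ has finite order, then $\mathrm{Eis}_K$ is irreducible, and so is $\mathcal W|_{\mathrm{RCov}^d}$ for $d\gg0$.

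Theorem C proves the irreducibility conjecture of [Ly1] in full. For $n\ge3$ and $F$ of infinite order, I do not prove irreducibility. Theorem B covers all regular perverse sheaves on the Picard stack, but not complexes that fail to descend to $J^a$.

The main new ingredient is a periodicity isomorphism, Proposition 3.3, which combines with Artin vanishing to prove Theorem A. The use of constant terms to compute homomorphisms follows [BG2, §10]. The quotient by negligible objects follows [GL].

### 1.4. Standard tools

We use the usual properties of the Fourier transform and the following facts.

- **(T1)** On an affine variety, $R\Gamma_c$ sends ${}^pD^{\ge0}$ to $D^{\ge0}$. Restriction to a Cartier divisor sends ${}^pD^{\ge0}$ to ${}^pD^{\ge-1}$ [BBD, §4.1].
- **(T2)** For a $\mathbb G_m$-monodromic complex on a vector bundle with projection $\pi$ and zero section $0$, one has $\pi_*\cong0^*$ and $\pi_!\cong0^!$. For a simple perverse sheaf of geometric origin, these complexes are sums of shifted simple perverse sheaves [Br], [BFGM, §5].
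- **(T3)** The decomposition and relative hard Lefschetz theorems hold for projective direct images of semisimple perverse sheaves of geometric origin [BBD, §§5–6]. We use them on quotient stacks, that is, equivariantly, as in [BL].
- **(T4)** Shifted pullback along a smooth surjection with geometrically connected fibres is fully faithful on perverse sheaves, and its image is closed under subquotients [BBD, 4.2.5–4.2.6].
- **(T5)** Suppose that the local monodromy groups of a local system $\mathcal V$ on $Y$, at all points of a normal compactification, are finite of order prime to the characteristic. Then $\chi_c(Y,\mathcal V)=\operatorname{rk}\mathcal V\cdot\chi_c(Y)$ [I, §2].

## 2. Zastava spaces and constant terms

Proposition 2.2 and Corollary 2.3 are essentially contained in [Ly1, Ly2], and the method is that of [BFGM]. We include proofs because we need the precise trivializations of the twistings.

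The stack $B^b$ is a vector bundle stack of rank $g-1-2b$ over $\mathrm{Pic}^b$, so $\dim B^b=2g-2-2b$. The map $B^b\to\mathcal M$ is smooth for $b<1-g$. Over a given quasi-compact open substack and for $b\ll0$, its fibres are nonempty open subsets of projective bundles over $J^b$. The *defect* of $L\hookrightarrow M$ is its divisor of zeros.

The stack $B^b\times_{\mathcal M}\overline B^a$ has a closed part where $L\subset\mathcal E\Omega$. Let $Z^\theta$ be its open complement, where $\theta=-a-b$. On $Z^\theta$ we have $L=\mathcal E^{-1}(-D)$ with $D\in X^{(\theta)}$. An extension (3) with a lifting of $L$ is the same as an element
$$\sigma\in H^0(\mathcal E^2\Omega(D)/\mathcal E^2\Omega).$$
Thus $\pi:Z^\theta\to\mathrm{Pic}^b\times X^{(\theta)}$ is a vector bundle. The defect is the zero scheme of $\sigma$ in $D$.

The norm $\operatorname{Nm}\sigma$ is a section of $\mathcal N=\langle\mathcal O(D),\mathcal E^2\Omega(D)\rangle$. Its nonvanishing locus $\mathring Z^\theta$ is the locus of zero defect. For $\theta>0$ its divisor is irreducible, being the image of a vector bundle over $\mathrm{Pic}^b\times X\times X^{(\theta-1)}$. The divisor is reduced, because over reduced $D$ the norm is a product of coordinates.

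By (1), $\mathcal A\lambda^{-1}$ pulls back to $\mathcal N^{-1}$. Trivialize this bundle on $\mathring Z^\theta$ by the norm. Let $P=P_\theta$ be the intermediate extension of the constant sheaf, shifted to lie generically in degree $-2\theta$. The corresponding properties of the norm give:

- **(P1)** Locally on the base, $P$ is independent of $\mathcal E$. For fixed $\mathcal E$ it is a simple perverse sheaf.
- **(P2)** Over sums of two disjoint divisors, $P_{\theta_1+\theta_2}=P_{\theta_1}\boxtimes P_{\theta_2}$.
- **(P3)** Let $G$ be the smooth group scheme over $X^{(\theta)}$ with fibres $H^0(\mathcal O_D)^\times$. Then $P$ is $G$-equivariant against the Kummer sheaf of $\operatorname{Nm}:G\to\mathbb G_m$.

**Lemma 2.1.** The pullback of $IC^a$ to $Z^\theta$ is $P[2g-2+2b]$.

*Proof.* First, every unit on $\mathring Z^\theta$ is constant. On a general fibre of $\pi$ it is a multiple of $(\operatorname{Nm}\sigma)^m$. It is invariant under automorphisms of $\mathcal E$, which scale $\sigma$, so $m=0$. It therefore extends to a unit on $Z^\theta$, and such a unit is constant.

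The two trivializations of the twisting on $\mathring Z^\theta$ thus agree up to a constant. This proves the lemma over $\mathring Z^\theta$. It remains to show that the pullback is a shifted intermediate extension.

For $b<1-g$ this follows from smoothness of $Z^\theta\to\overline B^a$. These charts cover $\overline B^a$. Hence $\overline B^a$ is smooth, and $IC^a$ is locally the intermediate extension of the Kummer sheaf of a reduced equation of the boundary.

For general $b$, work over the open set $y\notin D$, for some $y\in X$. On pairs with no defect at $y$, consider
$$h(L\subset M)=\big(L(y)\subset M(-y)+L(y)\big).$$
This map is an affine plane bundle: a preimage is determined by a complement to the line subbundle modulo $2y$. It preserves the defect. So $h^*IC^{a+1}$ is locally a shift of $IC^a$.

On Zastava spaces, $h$ lifts to the isomorphism $(\mathcal E,D,\sigma)\mapsto(\mathcal E(-y),D,\sigma)$. Iterating reduces us to $b<1-g$. ∎

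For $\theta=nk$, let $\kappa:\mathrm{Pic}^b\times X^{(k)}\to\mathrm{Pic}^b\times X^{(\theta)}$ be given by $D\mapsto nD$. In the next statement, twistings are trivialized by the second formula in (1).

**Proposition 2.2.**

(a) If $\theta=nk$, then $\pi_!P=\kappa_*\mathbf 1$ and $0^*P=\kappa_*\mathbf 1[2k]$. If $n\nmid\theta$, both vanish.

(b) $IC^a$ vanishes at points whose defect is not divisible by $n$. Its pullback under
$$X^{(k)}\times B^{a+nk}\to\overline B^a,\qquad (D,\ L\subset M)\mapsto (L(-nD)\subset M),$$
is $\mathbf 1[\dim B^{a+nk}+2k]$.

*Proof.* Take a point of $\overline B^a$ with defect $D_0$. Choose a subbundle $\mathcal E\Omega$ of very negative degree, transversal along $D_0$ to the saturation of $L$. In the resulting smooth chart, $D=D_0+D_1$ is a disjoint sum, $\sigma|_{D_0}=0$, and $\sigma|_{D_1}$ is invertible.

By (P2), part (a) in degree $\deg D_0$ therefore gives part (b) on that stratum, up to tensoring with a rank one local system. By Lemma 2.1 it also gives the following, for defects of that degree:

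> (∗) The stalk of $P_\theta$ vanishes unless the defect is $nD'$. In that case it is a line in degree $-2\theta+2(n-1)\deg D'$.

We prove (a) by induction on $\theta$, the case $\theta=0$ being trivial. By duality and (T2), it suffices to compute $\pi_!P$. We may use (∗) away from the zero section.

In a fibre of $\pi$, the locus with $\sigma\neq0$ and defect $nD'\neq0$ has dimension $\theta-n\deg D'$. It contributes to $\pi_!P$ in degrees at most $-2\deg D'\le-2$.

The origin also contributes in degrees at most $-2$. Away from the small diagonal $\{\theta x\}$ this follows from (P2) and induction. At a general point of the small diagonal it follows from the strict support condition on $P$. All points of this diagonal have the same étale local model.

Consequently $\tau_{\ge0}\pi_!P$ is the top compactly supported cohomology of the fibres of $\mathring Z^\theta$. The Kummer sheaf of the norm is constant on such a fibre exactly when $n\mid D$. Moreover $\operatorname{Nm}_{nD'}\sigma=(\operatorname{Nm}_{D'}\sigma)^n$. The trace map gives
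$$\tau_{\ge0}\pi_!P=\kappa_*\mathbf 1,$$
where the right side means zero if $n\nmid\theta$.

It remains to show that $\pi_!P\in D^{\ge0}$, and for this we fix $\mathcal E$. By (T2), $\pi_!P=0^!P$ is a sum of shifted simple perverse sheaves and lies in ${}^pD^{\ge1}$. The summands supported on the small diagonal, which is a curve, therefore lie in $D^{\ge0}$.

Away from the small diagonal, $\pi_!P$ lies in degree zero by (P2) and induction, so it equals $\kappa_*\mathbf 1$. Since $\kappa$ is finite and injective with smooth source, the only possible further summand is $\kappa_*\mathbf 1$. This proves (a).

For (b), automorphisms of $L$ contract $B^{a+nk}$ to the split extensions. By the contraction principle in (T2), the undetermined rank one local system is pulled back from the split locus. This locus is the zero section of $Z^{nk}$ over $\kappa$, with $\mathcal E^{-1}=L$. The local system is trivial there by (a) and Lemma 2.1. ∎

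Using $B^b$, define
$$\mathrm{Eis}_!=\mathsf p_!\mathsf q^*[g-1-2b],\qquad CT^b_!=\mathsf q_!\mathsf p^*[g-1-2b],\qquad CT_*^b=\mathbb D\,CT_!^b\,\mathbb D .$$
Then $CT^b_*$ is right adjoint to $\mathrm{Eis}_!$. Define $\Phi_k:D_\lambda(\mathrm{Pic}^a)\to D_\lambda(\mathrm{Pic}^{a+nk})$ by pulling back along $(D,L)\mapsto L(-nD)$, integrating over $D\in X^{(k)}$, and shifting by $[k]$. Put $\Phi_k=0$ if $k\notin\mathbb Z_{\ge0}$.

**Corollary 2.3.** Let $C\in D_\lambda(\mathrm{Pic}^a)$.

(a) Over any quasi-compact open substack, the cone of $\mathrm{Eis}_!C\to\mathrm{Eis}\,C$ is a finite successive extension of the complexes $\mathrm{Eis}_!(\Phi_kC)[k]$ with $k\ge1$.

(b) With $nr=-a-b$ and $nk=b-a$, there is an exact triangle
$$\iota^*\Phi_rC[2g-2-r]\to CT_!^b\,\mathrm{Eis}\,C\to\Phi_kC[k].$$

*Proof.* For (a), stratify by the degree of the defect and apply Proposition 2.2(b).

For (b), use the open and closed parts of $B^b\times_{\mathcal M}\overline B^a$. Lemma 2.1 and Proposition 2.2(a) compute the open part. Its total shift is $(2g-2+2b)+(1-g)+(g-1-2b)=2g-2$. Proposition 2.2(b) computes the closed part, using $\mathsf q_!\mathsf q^*=[-2(g-1-2b)]$. ∎

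For regular $K$, formula (2) gives
$$\Phi_kK\cong R\Gamma(X^{(k)},F^{(k)})[k]\otimes K^+\cong\Lambda^kH^1(X,F)\otimes K^+, \tag{4}$$
where $\dim H^1(X,F)=2g-2$.

## 3. Proof of Theorem A

### 3.1. The integrand

On $\mathcal S_d^\circ\times X^{(\theta)}$, let $\mathcal I^\theta$ be the $!$-integral over $\sigma$ of $P\otimes\mathcal L_\psi(\operatorname{Res}s\sigma)$. Put
$$\mathcal F=\mathcal I^\theta\otimes K_{\mathcal E^{-1}(-D)}.$$
The closed part of $B^b\times_{\mathcal M}\overline B^a$ contributes a complex pulled back from $\mathrm{Pic}^b$. Its Fourier transform vanishes for $s\neq0$. Lemma 2.1 and base change give
$$W_K|_{\mathcal S_d^\circ}=\mathrm{pr}_*\mathcal F[d]. \tag{5}$$
Indeed, the shifts add up to $(2g-2+2b)+(1-g-2b)+(g-1-2b)=d$. For $\theta<0$ this complex is zero, so in proving parts 1 and 2 we assume $\theta\ge0$.

Let $I(j,m)$ be the stalk of $\mathcal I^j$ at $(s,jx)$, where $m=\operatorname{ord}_xs$. By (P2), every stalk of $\mathcal I^\theta$ is a tensor product of such complexes.

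**Lemma 3.1.** We have $I(j,m)\in D^{\le0}$ and
$$\sum_j\chi(I(j,m))\,t^j=\frac{1-t^{m+1}}{1-t^n}.$$
The complex $I(j,0)$ is a line in degree $-2k$ if $j=nk$, a line in degree $-2k-1$ if $j=nk+1$, and zero otherwise.

*Proof.* Choose a local coordinate $z$ and a trivialization so that $\sigma=\sum_{0\le i<j}\sigma_iz^i$ and $\operatorname{Res}s\sigma=\sigma_{j-1-m}$. This residue is zero if $m\ge j$.

By (∗), the origin contributes a line in degree $-2k$ if $j=nk$, and nothing otherwise. The other $G$-orbits on which $P$ is nonzero are
$$V_k=\{\operatorname{ord}\sigma=nk\}\cong\mathbb G_m\times\mathbb A^{j-nk-1},\qquad nk<j.$$
By (P3) and (∗), $P|_{V_k}$ is a possibly trivial Kummer sheaf in $\sigma_{nk}$, placed in degree $-2j+2(n-1)k$. The contribution of $V_k$ is therefore:

- zero if $nk<j-1-m$, by integration in the coordinate $\sigma_{j-1-m}$;
- a line in degree $-2k-1$ if $nk=j-1-m$, given by a Gauss sum;
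- a complex of Euler characteristic zero in degrees $\le-2k$ if $nk>j-1-m$.

The last case does not occur for $m=0$. All the assertions follow. ∎

Write $\check{\mathcal F}$ for the complex attached to $(\zeta^{-1},\psi^{-1},K^\vee)$.

**Lemma 3.2.**

(a) $\mathcal F[d]$ is perverse. It is the intermediate extension of a shifted local system on the locus where $D$ is reduced and disjoint from $\operatorname{div}s$. Also $\mathbb D(\mathcal F[d])\cong\check{\mathcal F}[d]$.

(b) Suppose $s_0(x_0)\ne0$. Étale locally near $(s_0,D_0)$, write $D=D'+D''$, where $D'$ specializes to the part of $D_0$ at $x_0$. Then, up to tensoring with a local system, $\mathcal F$ is the exterior product of a complex in $D'$ and a complex in $(s,D'')$. The stalk of the first factor at $jx$ is $I(j,0)$.

*Proof.* Locally trivialize $\mathcal E|_D$. Then $\mathcal I^\theta[\theta]$ is the pullback of the Fourier transform $\widehat P$ under
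$$(s,D)\mapsto(D,s|_D)\in\check Z=\{(D,v):v\in H^0(\mathcal O_D)\}.$$
By (P1) and (P3), $\widehat P$ is simple, perverse, and $G$-equivariant against a Kummer sheaf. Where $D$ is reduced and $v$ is invertible, it is a shifted rank one local system given by a product of Gauss sums.

The map $(u,s,D)\mapsto(D,us|_D)$, with $u\in G$, is smooth of relative dimension $d$. To see this, fix $D$. Varying $u$ gives the tangent directions $s\mathcal O_D$. Since $\mathcal S_d^\circ$ is étale over $X^{(d)}$, varying $s$ gives the quotient $\mathcal O_D/s\mathcal O_D$ of $\mathcal O_{\operatorname{div}s}$.

Smooth pullback and descent now prove the first two assertions of (a). It suffices to construct the duality isomorphism on the open locus. There it is Poincaré duality, since compactly supported and ordinary cohomology agree for Gauss sums.

For (b), apply (P2). Since $s|_{D'}$ is a unit, (P3) allows us to replace it by $1$ at the cost of a rank one local system. ∎

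### 3.2. Periodicity

By (2), there is a translate $K_1$ of $K$ on $\mathrm{Pic}^{a-n}$ with
$$(K_1)_{L(-nx)}\cong F_x\otimes K_L. \tag{6}$$
Let $\mathcal F_1$ be the corresponding complex on $\mathcal S_d^\circ\times X^{(\theta+n)}$. Put $\mathcal U=\{(x,s):s(x)\ne0\}\subset X\times\mathcal S_d^\circ$. Consider the closed immersion
$$i:\mathcal U\times X^{(\theta)}\to\mathcal U\times X^{(\theta+n)},\qquad D\mapsto D+nx.$$
We also write $\mathcal F_1$ for its pullback to the target.

**Proposition 3.3.** $i^*\mathcal F_1\cong F\boxtimes\mathcal F[2]$.

*Proof.* Put $C=i^*\mathcal F_1[d-1]$ and $C'=F\boxtimes\mathcal F[d+1]$. By Lemma 3.2, $C'$ is a perverse intermediate extension.

*The complexes agree on a dense open set.* Suppose that $D$ is reduced and disjoint from $x$ and $\operatorname{div}s$. The proof of Lemma 3.1, with $j=n$ and $m=0$, shows that only the locus $\sigma|_{nx}=0$ contributes to $\mathcal F_1$. This locus is the fibre of $Z^\theta$ over $D$.

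On it, both $P_{\theta+n}$ and $P_\theta$ vanish outside $\mathring Z^\theta$, by (∗). A point of $\mathring Z^\theta$ gives a subbundle $L\subset M$, and the corresponding point of $\overline B^{a-n}$ is $L(-nx)\subset M$. Proposition 2.2(b) with $k=1$, together with (6), gives in families
$$P_{\theta+n}\otimes K_1\cong F_x\otimes P_\theta\otimes K[2].$$
Integrating against $\mathcal L_\psi$ proves the claim.

*The complex $C$ is perverse.* Lemma 3.1 gives $I(j+n,0)\cong I(j,0)[2]$. Thus the stalks of $C$ and $C'$ have the same graded dimensions, and in particular $C\in{}^pD^{\le0}$.

In the target of $i$, the locus $\{D\ge x\}$ is a Cartier divisor, and $\{D\ge2x\}$ is a Cartier divisor in it. By (T1), the restriction of the perverse sheaf $\mathcal F_1[d+1]$ to $\{D\ge2x\}$ lies in ${}^pD^{\ge-2}$. By Lemma 3.1 this restriction is supported on $\{D\ge nx\}$, which is the image of $i$. Hence $C\in{}^pD^{\ge0}$.

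It follows that the intermediate extension $C'$ is a subquotient of $C$. The direct sum of the remaining simple constituents has stalkwise Euler characteristic zero. A nonzero perverse sheaf has nonzero Euler characteristic at a generic point of its support. So no constituents remain. ∎

### 3.3. Vanishing

Fix $s\in\mathcal S_d^\circ$. Let $S$ be its set of zeros, put $X^\circ=X\setminus S$, and let $\mathcal F_s$ be the restriction of $\mathcal F$ to $\{s\}\times X^{(\theta)}$.

**Proposition 3.4.** If $K$ is regular, then $H^r(X^{(\theta)},\mathcal F_s)=0$ for $r>0$.

*Proof.* By symmetry we may prove this for $\check{\mathcal F}_s$. In Lemma 3.1, each point of $D$ in $X^\circ$ contributes in degrees $\le-1$, and each point in $S$ contributes in degrees $\le0$. Thus $\check{\mathcal F}_s\in{}^pD^{\le0}$.

Work on an étale chart of $\mathcal S_d^\circ$, and let $e$ be the inclusion of the fibre over $s$. By Lemma 3.2(a),
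$$\mathcal G:=\mathbb D\check{\mathcal F}_s=e^!\mathcal F[2d]\in{}^pD^{\ge0}.$$
We must show that $H^r(X^{(\theta)},\mathcal G)=0$ for $r<0$. Define $\mathcal G_1$ from $\mathcal F_1$ in the same way.

The base change morphism $i^*e^!\mathcal F_1\to e^!i^*\mathcal F_1$ is an isomorphism. Indeed, in the coordinates of Lemma 3.2(b), the map $i$ involves only $(x,D')$, while $e$ involves only $s$. Proposition 3.3 therefore gives
$$i^*\mathcal G_1\cong F\boxtimes\mathcal G[2]\quad\text{on }X^\circ\times X^{(\theta)}.$$
The same product description shows that $\mathcal G_1$ vanishes at $D$ if some $x\in X^\circ$ has multiplicity between $2$ and $n-1$ in $D$.

Restriction along $i$ now gives morphisms of local systems on $X^\circ$:
$$H^{r-2}(X^{(\theta+n)},\mathcal G_1)\otimes\mathbf 1\to H^r(X^{(\theta)},\mathcal G)\otimes F.$$
They are zero, because $F$ has rank one and is nontrivial on $X^\circ$. Fix $x\in X^\circ$, and let $O\subset X^{(\theta+n)}$ be the open set where $x$ has multiplicity less than $n$. The long exact sequence gives injections
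$$H^r(X^{(\theta)},\mathcal G)\otimes F_x\hookrightarrow H_c^{r-1}(O,\mathcal G_1).$$

On $O$, only multiplicities $0$ and $1$ contribute. Both loci are symmetric powers of $X\setminus x$, so they are affine. The first is open, and the second is open in a Cartier divisor. By (T1), $R\Gamma_c(O,\mathcal G_1)\in D^{\ge-1}$. The target of the injection thus vanishes for $r<0$. ∎

### 3.4. End of the proof

*Concentration in one degree.* By (5), Lemma 3.2(a) and Proposition 3.4, both $W_K$ and $\mathbb DW_K$ lie in ordinary degrees $\le-d$ on $\mathcal S_d^\circ$. This stack is smooth of dimension $d$. Both complexes therefore satisfy the strict support condition along every nowhere dense closed subset.

So $W_K$ is perverse and is the intermediate extension from every dense open subset. Perverse sheaves on this stack lie in degrees $\ge-d$. Hence $W_K=\mathcal W[d]$, and $\mathcal W$ is the underived direct image from every dense open subset.

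*The dimensions.* We now know that $\dim\mathcal W_s=\chi(X^{(\theta)},\mathcal F_s)$. We first check that this Euler characteristic can be computed from the stalks.

Stratify by writing $D=D_S+\sum_j jD_j$. Here $D_S$ is fixed and supported on $S$, and the $D_j$ are disjoint reduced divisors in $X^\circ$ of fixed degrees $r_j$. Each stratum is parametrized by an open subset $Y$ of $\overline Y=\prod X^{(r_j)}$.

By (P2) and Lemma 3.1, $\mathcal F_s|_Y$ is the tensor product of a constant complex, the pullback of $K$, and a rank one twisted local system $\mathcal T$. After ordering the points, $\mathcal T$ is an exterior product of twisted local systems on $X^\circ$.

Each factor is, up to a shift and a constant line, the restriction of $P$ to a section. For $j=nk$ this is the zero section. For $j=nk+1$ it is the section $\operatorname{Res}s\sigma=1$ of the $\mathbb G_m$-torsor $V_k$, by (P3). Proposition 2.2(b) shows that each factor has trivial $n$-th tensor power.

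Thus $\mathcal T^n$ comes from a character of a product of symmetric groups, and $\mathcal T^{2n}$ is trivial. The pullback of $K$ is lisse on all of $\overline Y$. So the local monodromy groups have order dividing $2n$, and (T5) applies.

Put $c=\chi_c(X^\circ)=2-2g-|S|$. The generating series for the Euler characteristics of the spaces of effective divisors on $X^\circ$ is $(1-t)^{-c}$. For reduced divisors it is $(1-t)^{-c}(1-t^2)^c=(1+t)^c$.

On divisors in $X^\circ$, Lemma 3.1 gives a nonzero stalk precisely at $D_1+nD_2$ with $D_1$ reduced. This expression is unique, and the stalk has Euler characteristic $(-1)^{\deg D_1}$. Therefore $\dim\mathcal W_s$ is the coefficient of $t^\theta$ in
$$\operatorname{rk}K\cdot\Big(\frac{1-t}{1-t^n}\Big)^{c}\ \prod_{x\in S}\frac{1-t^{m_x+1}}{1-t^n}
=\operatorname{rk}K\cdot\Big(\frac{1-t^n}{1-t}\Big)^{2g-2}\prod_{x\in S}\frac{1-t^{m_x+1}}{1-t}.$$
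This proves part 2.

On $\mathrm{RCov}^d$ this dimension is constant. The stalks are spaces of local monodromy invariants, so $\mathcal W$ is lisse there. This completes part 1.

*The zero section.* Let $d>4g-4$. Then $B^b\to\mathcal M$ is smooth, and $B^b$ and $\mathcal S_d$ are dual vector bundles. So $\mathbb DW_K$ is the complex attached to $(\zeta^{-1},\psi^{-1},K^\vee)$ on all of $\mathcal S_d$. We have
$$W_K|_{s=0}=CT_!^b\,\mathrm{Eis}_K\,[d-3g+3].$$
By Corollary 2.3(b) and (4), $CT_!^b\mathrm{Eis}_K\in{}^pD^{\le0}$. Since $d>3g-3$, the restriction to $s=0$ lies in ${}^pD^{<0}$. The same holds for $\mathbb DW_K$. Thus $W_K$ is the intermediate extension across $s=0$.

For $d\gg0$ we have $r>2g-2$ and $k<0$ in Corollary 2.3(b), so the restriction vanishes. Theorem A is proved. ∎

## 4. Homomorphisms between Eisenstein series

We treat two situations together. In each, $T$ is a parameter space, and all functors act on the second factor of $T\times Y$. Corollary 2.3 holds with parameters, with the same proof.

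**Situation I.** Here $T$ is a point and only the zero complex is *negligible*. The *admissible* objects are the $K[g-1]$ with $K$ regular and irreducible.

**Situation II.** Here $T=J^{a}$, with $n\mid 2a$, and it carries the inverse of the twisting in §1.1. Let $\delta$ be the direct image of $\mathbf 1[g-1]$ under the closed immersion
$$(\rho,\mathrm{id}):\mathrm{Pic}^a\to T\times\mathrm{Pic}^a.$$
The admissible objects are $\delta$ and $w^*\delta$.

For $Y$ of finite type, call a bounded complex on $T\times Y$ negligible if all its simple perverse constituents have the form $V^\vee[g]\boxtimes R$, where $V$ is an irreducible twisted local system with trivial eigenvalue. Since $V$ is lisse, the six operations in the variable $Y$ preserve negligible complexes.

The Verdier quotient by negligible complexes has a t-structure whose heart is the Serre quotient of the category of perverse sheaves [GL, Proposition 3.6.1]. Non-negligible simple objects remain simple and pairwise non-isomorphic, and their endomorphisms are scalars. Adjunctions between functors preserving negligible complexes pass to the quotients. We write $\overline{\mathrm{Hom}}$ for morphisms in the quotient.

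Since $g\ge1$, their supports show that $\delta$ and $w^*\delta$ are non-negligible and non-isomorphic.

**Lemma 4.1.** Let $C$ be admissible. Modulo negligible complexes, $\Phi_kC$ lies in ${}^pD^{\le0}$, and it vanishes for $k>2g-2$. There is also a morphism $\iota^*\Phi_{2g-2}C\to w^*C$ with negligible cone.

*Proof.* In Situation I this follows from (4). Consider Situation II.

Let $u:X^{(k)}\to\mathrm{Jac}^k$ be the Abel–Jacobi map to the variety of line bundles of degree $k$. Powers of the class of $y+X^{(k-1)}$ define a triangle
$$\bigoplus_{0\le i\le k-g}\mathbf 1[k-2i]\to u_*\mathbf 1[k]\to R_k .$$
The fibres of $u$ are projective spaces. So the stalk of $R_k$ at $N$ vanishes unless $h^0(N)$ and $h^1(N)$ are both positive. If $h^0(N)=r+1$, it lies in degrees $\le 2r-k$.

The locus of such $N$ has dimension at most $k-2r$. Indeed, its tangent space annihilates the image of
$$H^0(N)\otimes H^0(\Omega N^{-1})\to H^0(\Omega),$$
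and by Hopf's lemma this image has dimension at least $h^0(N)+h^1(N)-1=g-k+2r$.

Hence $R_k\in{}^pD^{\le0}$. Also $R_k=0$ for $k>2g-2$, and $R_{2g-2}$ is the rank one skyscraper at $\Omega$ in degree zero.

For $C=\delta$, consider the finite étale map
$$m:\mathrm{Jac}^k\times\mathrm{Pic}^{a+nk}\to T\times\mathrm{Pic}^{a+nk},\qquad (N,L)\mapsto(\rho(LN^{-n}),L).$$
Formula (1) and the descent in §1.1 give an $n$-th root of the pulled-back twisting bundle over the Picard stack of $N$. This root descends to $\mathrm{Jac}^k$, because its $n$-th power has weight zero under automorphisms of $N$. Thus
$$\Phi_k\delta=m_*\big(u_*\mathbf 1[k]\boxtimes\mathbf 1[g-1]\big).$$

It remains to show that $m_*\mathbf 1$ is negligible. It is a semisimple local system, with irreducible summands of the form $V^\vee\boxtimes V'$. For each summand, $m^*(V^\vee\boxtimes V')$ contains a constant sheaf. By (2), the eigenvalue of $V$ is trivial.

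For $w^*\delta$ the proof is the same, using $w(LN^{-n})=w(L)N^n$. ∎

Let $C'$ be admissible on $\mathrm{Pic}^{c'}$. Then $\mathbb DC'$ is admissible for $\zeta^{-1}$, and $\mathbb D\,\mathrm{Eis}\,C'\cong\mathrm{Eis}\,\mathbb DC'$. In Situation I this follows from properness of $\mathsf p$. In Situation II it follows from
$$\mathrm{Eis}\,\delta=(\rho\mathsf q,\mathsf p)_*IC^a,\qquad \mathrm{Eis}\,w^*\delta=(\rho w\mathsf q,\mathsf p)_*IC^{a^*}. \tag{7}$$

Dualizing Corollary 2.3(b) gives a triangle
$$\Gamma\to CT_*^b\,\mathrm{Eis}\,C'\to\Theta,\qquad \Gamma=\mathbb D(\Phi_k\mathbb DC'[k]),\quad nk=b-c'. \tag{8}$$
By Lemma 4.1, $\Gamma$ and $\Theta$ lie in ${}^pD^{\ge1}$ modulo negligible complexes, with two exceptions:

- if $b=c'$, then $\Gamma=C'$;
- if $b=c'^*$, there is a morphism $w^*C'\to\Theta$ with negligible cone.

**Proposition 4.2.** Let $C$ and $C'$ be admissible on $\mathrm{Pic}^c$ and $\mathrm{Pic}^{c'}$. Let $U\subset\mathcal M$ be a quasi-compact open substack containing $\mathsf p(B^{c+nk})$ for $0\le k\le2g-2$. Then the map
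$$\overline{\mathrm{Hom}}_U(\mathrm{Eis}\,C,\mathrm{Eis}\,C')\to\overline{\mathrm{Hom}}(C,CT_*^c\,\mathrm{Eis}\,C')$$
is injective. It is bijective if $c+n\notin\{c',c'^*\}$. If $C\not\cong w^*C$, then $\dim\overline{\mathrm{End}}_U(\mathrm{Eis}\,C)\le1$.

*Proof.* The map is composition with $\mathrm{Eis}_!C\to\mathrm{Eis}\,C$, followed by adjunction. By Corollary 2.3(a), its kernel is zero if the groups
$$\overline{\mathrm{Hom}}\big(\Phi_kC,\ CT_*^{c+nk}\mathrm{Eis}\,C'[i-k]\big),\qquad 1\le k\le2g-2,$$
vanish for $i=0$. Its cokernel is zero if they vanish for $i=1$. The terms with $k>2g-2$ are negligible.

In the quotient, $\Phi_kC\in{}^pD^{\le0}$ and the constant term lies in ${}^pD^{\ge0}$. So the groups vanish for $i<k$. The remaining case is $i=k=1$. This group vanishes if $c+n\notin\{c',c'^*\}$, since the constant term then lies in ${}^pD^{\ge1}$.

For $C'=C$ and $b=c$, the triangle (8) bounds the dimension of the target by $\dim\overline{\mathrm{Hom}}(C,C)+\dim\overline{\mathrm{Hom}}(C,w^*C)$. This proves the last assertion. ∎

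## 5. Proof of Theorem B

We work in Situation II. The functor $w^*$ is an involution that preserves regularity and descent to the Picard variety. We may therefore assume $a\ge a^*$.

**Step 1: a nonzero morphism.** Take $C=\delta$ and $C'=w^*\delta$. Since $a+n\notin\{a,a^*\}$, the map of Proposition 4.2 is bijective.

In (8) with $b=a$, there is a morphism $\delta\to\Theta$ with negligible cone. We claim that it lifts to $CT_*^a\mathrm{Eis}\,w^*\delta$. The obstruction lies in $\mathrm{Hom}(\delta,\Gamma[1])$, computed before passing to the quotient.

Write $a-a^*=nk$. Then $\Gamma=f_*\mathbf 1[g-1]$, where
$$f:X^{(k)}\times\mathrm{Pic}^a\to T\times\mathrm{Pic}^a,\qquad (D,L)\mapsto\big(\rho(w(L)(nD)),L\big).$$
Hence
$$\mathrm{Hom}(\delta,\Gamma[1])=\mathrm{Hom}(f^*\delta[1-g],\mathbf 1[1]).$$
The complex $f^*\delta[1-g]$ is a sheaf supported on the locus $L^2\cong\Omega^{1-n}(nD)$. Since $g\ge1$, this is a nowhere dense closed subset of a smooth stack. The $!$-restriction of $\mathbf 1$ to it lies in degrees $\ge2$. So the obstruction group is zero.

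The lift is nonzero in the quotient. For all sufficiently large $U$ we conclude that
$$\overline{\mathrm{Hom}}_U(\mathrm{Eis}\,\delta,\mathrm{Eis}\,w^*\delta)\ne0. \tag{9}$$

**Step 2: comparison of the kernels.** By (7) and (T3), both complexes in (9) are sums of shifted simple perverse sheaves on $T\times U$. By Proposition 4.2, each has at most one non-negligible summand, counted with multiplicity. By (9), each has exactly one.

Relative hard Lefschetz gives ${}^pH^{-i}\cong{}^pH^i$, so these summands lie in perverse degree zero. By (9) they are isomorphic.

As $U$ grows, the summands glue, since each is the unique non-negligible simple subobject of ${}^pH^0$. We obtain simple perverse sheaves
$$Q\subset{}^pH^0(\mathrm{Eis}\,\delta),\qquad Q'\subset{}^pH^0(\mathrm{Eis}\,w^*\delta)$$
on $T\times\mathcal M$. They are the intermediate extensions of their restrictions to $T\times U$, so $Q\cong Q'$. The morphisms
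$$Q\to{}^pH^0(\mathrm{Eis}\,\delta)\leftarrow{}^p\tau_{\le0}\mathrm{Eis}\,\delta\to\mathrm{Eis}\,\delta$$
have negligible cones over every $U$. The same holds for $Q'$.

**Step 3: integration.** Let $C$ be a regular complex on $T$. By the definition of regularity, the functor $\mathrm{pr}_{\mathcal M*}(C\otimes-)$ kills negligible complexes. The projection formula gives
$$\mathrm{Eis}(\rho^*C)[g-1]\cong\mathrm{pr}_{\mathcal M*}(C\otimes Q)\cong\mathrm{pr}_{\mathcal M*}(C\otimes Q')\cong\mathrm{Eis}(w^*\rho^*C)[g-1].$$
All these isomorphisms are functorial in $C$. ∎

## 6. Proof of Theorem C

By Theorem A(3) and Fourier inversion, the shifted pullback of $\mathrm{Eis}_K$ to $B^b$ is perverse for every $b<1-g$. These stacks form a smooth cover of $\mathcal M$, so $\mathrm{Eis}_K$ is perverse. It is nonzero by Theorem A(2) with $d\gg0$.

If $K\cong w^*K$, then $a=a^*$, that is, $a=n(1-g)$. For $n=2$ and $K=AE$ we have $w^*K\cong A(E^{-1})$, so regularity implies $K\not\cong w^*K$.

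Assume $K\not\cong w^*K$. Proposition 4.2 in Situation I shows that $\mathrm{Eis}_K|_U$ has only scalar endomorphisms for all large $U$. The same then holds on $\mathcal M$. To prove irreducibility, it suffices to prove that $\mathrm{Eis}_K|_U$ is semisimple.

If $F$ has finite order, then $K$ has finite monodromy by (2). Semisimplicity follows from (T3).

Now let $n=2$ and $K=AE$, with $E$ of arbitrary order. By [Ly1, Theorem 4 and its proof in §4.3.2], $\mathcal W|_{\mathrm{RCov}^d}$ is $\Lambda^\theta\mathcal H$ tensored with a rank one local system. We claim that $\mathcal H$ is irreducible for $d\geq 2g+1$.

To prove this, use $AE$ on the component of $\mathrm{Pic}$ for which $\theta=1$. Since $\mathcal E^{-2}$ is very ample, the map $Z^1\to B^b$ is, for each $\mathcal E$, the standard resolution of the affine cone over $X\subset\mathbb P(H^0(\mathcal E^{-2})^*)$. It is proper, and it is a closed immersion over the complement of the zero section.

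By Proposition 2.2(a), $P_1$ is both the $!$-extension and the $*$-extension from $\sigma\ne0$. The direct image of $P_1\otimes AE$ to $B^b$ is therefore a shifted simple perverse sheaf. So is its Fourier transform. By (5), the restriction of this transform to $\mathrm{RCov}^d$ is $\mathcal H$, up to a shift and a rank one factor. This proves the claim.

In characteristic zero, exterior powers of a semisimple representation are semisimple. Hence $\Lambda^\theta\mathcal H$ is semisimple. By Theorem A(3), $W_K$ is semisimple for $d\gg0$. Fourier inversion and (T4), applied to $B^b\to\mathcal M$ over $U$, show that $\mathrm{Eis}_K|_U$ is semisimple.

In both cases $\mathrm{Eis}_K$ is therefore irreducible. It is the intermediate extension of its restriction to some quasi-compact $U$. By (T4), its shifted pullback to $B^b$ is irreducible for $b\ll0$. Thus $W_K$, and with it $\mathcal W|_{\mathrm{RCov}^d}$, is irreducible for $d\gg0$. ∎

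## References

- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BL] J. Bernstein, V. Lunts, *Equivariant sheaves and functors*, Lecture Notes in Math. 1578 (1994).
- [BFS] R. Bezrukavnikov, M. Finkelberg, V. Schechtman, *Factorizable sheaves and quantum groups*, Lecture Notes in Math. 1691 (1998).
- [Bo] E. Bogdanova, *Non-vanishing of quantum geometric Whittaker coefficients*, arXiv:2508.19058.
- [Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).
- [BFGM] A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirković, *Intersection cohomology of Drinfeld's compactifications*, Selecta Math. 8 (2002).
- [BG1] A. Braverman, D. Gaitsgory, *Geometric Eisenstein series*, Invent. Math. 150 (2002).
- [BG2] A. Braverman, D. Gaitsgory, *Deformations of local systems and Eisenstein series*, Geom. Funct. Anal. 17 (2008).
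- [GL] O. Gabber, F. Loeser, *Faisceaux pervers ℓ-adiques sur un tore*, Duke Math. J. 83 (1996).
- [I] L. Illusie, *Théorie de Brauer et caractéristique d'Euler–Poincaré (d'après P. Deligne)*, Astérisque 82–83 (1981).
- [La] G. Laumon, *Faisceaux automorphes liés aux séries d'Eisenstein*, in Automorphic forms, Shimura varieties, and L-functions, vol. I, Academic Press (1990).
- [Ly1] S. Lysenko, *Geometric Whittaker models and Eisenstein series for $\widetilde{SL}_2$*, arXiv:1211.1596.
- [Ly2] S. Lysenko, *Geometric Eisenstein series: twisted setting*, J. Eur. Math. Soc. 19 (2017), 3179–3252.
- [S] W. Sawin, *General multiple Dirichlet series from perverse sheaves*, arXiv:2209.13072.
- [SW] W. Sawin, I. Whitehead, *Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra*, arXiv:2507.08662.
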